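\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\GG}{\mathbf{G}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Canonical deformations and imaginary $B$-fields]{Canonical deformations and imaginary $B$-fields in generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gibson--Streets characterizing canonical deformations of generalized K\"ahler structures. We solve the deformation equation by an imaginary $B$-field transformation, which settles integrability, and we obtain compatibility from a single identity for the commutator. The proof also shows that the positivity condition in the theorem is automatic.
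\end{abstract}


\maketitle

\section{Introduction}

The simplest way to move a K\"ahler structure $(\omega, J)$ is to add to $\omega$ a closed $(1,1)$-form. If the velocity of such a motion is $K_t$, then the K\"ahler form at time $t$ is $\omega + F_t$, where
\begin{align} \label{f:F}
F_t = \int_0^t K_s \, ds.
\end{align}
For generalized K\"ahler structures no such linear picture is apparent. These first arose in the work of Gates--Hull--Ro\v{c}ek \cite{GHR} as certain bihermitian structures $(g, I, J)$, and were recast by Gualtieri \cite{GualtieriThesis} as commuting pairs $(\JJ_1, \JJ_2)$ of generalized complex structures in the sense of Hitchin \cite{HitchinGCY}, subject to a positivity condition. Already in the deformations found by Joyce (cf.\ \cite{AGG}), the complex structure $J$ moves by a Hamiltonian flow.

To place these constructions in a common framework, Gibson--Streets \cite{GS} introduced \emph{canonical deformations}, which are families of generalized K\"ahler structures solving
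\begin{align} \label{f:canonical}
\dt \JJ_j^t = [\JJ_j^t, e^{K_t} \JJ_j^t], \qquad j = 1,2,
\end{align}
for real two-forms $K_t$. Their notions of generalized K\"ahler class and cone rest on a characterization of the forms $K_t$ which can occur (\cite{GS} Theorem 1.1), and our purpose is to give an elementary proof of it. Throughout, families are smooth and are parameterized by an interval containing $0$. The manifold need not be compact.

\begin{thm} \label{t:main}
Let $(\JJ_1^t, \JJ_2^t)$ be a family of pairs of generalized almost complex structures on a smooth manifold $M$ which solves \eqref{f:canonical} and is generalized K\"ahler at $t = 0$. Let $J^t$ be given by the Gualtieri map (cf.\ \S \ref{ss:GKbck}). The pair is generalized K\"ahler for all $t$ if and only if the following hold for all $t$:
\begin{enumerate}
\item $K_t \in \Lambda^{1,1}_{J^t}$,
\item $d K_t = 0$,
\item $\IP{- \JJ_1^t \JJ_2^t \cdot, \cdot} > 0$.
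\end{enumerate}
More precisely, with each condition imposed for all $t$, commutativity of the pair is equivalent to $(1)$, integrability of both structures is equivalent to $(2)$, and $(1)$ implies $(3)$.
\end{thm}

The last sentence is a refinement of the statement in \cite{GS}. The original proof, which is the only one we know of, computes the variation of the Nijenhuis tensor and applies Gronwall's inequality. It then expands the compatibility condition and the eigenbundle projections as block matrices in the bihermitian data. We avoid all of these computations by means of two observations. The first is that \eqref{f:canonical} can be solved just as in the K\"ahler case: whether or not $K_t$ is closed, the $\ii$-eigenbundles are
\begin{align*}
L_j^t = e^{- \ii F_t} L_j^0.
\end{align*}
The second is that the commutator $[\JJ_1, \JJ_2]$ obeys a linear differential equation whose source term is $K(J \cdot, \cdot) + K(\cdot, J \cdot)$, pulled back by a surjection $T \oplus T^* \to T$. Both $J^t$ and this equation make sense before the pair is known to commute, as the sufficiency of (1) requires. Beyond linear algebra, we use only the Cartan calculus and uniqueness for linear ordinary differential equations.

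The use of imaginary $B$-fields to deform generalized K\"ahler structures is due to Gualtieri (\cite{GualtieriHam} \S 4), and his work is the closest to ours. He transforms both eigenbundles by $e^{\ii F}$, where $F$ is assumed to be closed and to solve a quadratic equation expressing a gauge equivalence of holomorphic Poisson structures. Time integrals such as \eqref{f:F} appear in the earlier flow constructions \cite{GualtieriBranes, HitchindelPezzo}. Also, for canonical deformations of structures defined by closed pure spinors, the evolution of the spinors is treated by Apostolov--Fu--Streets--Ustinovskiy (\cite{AFSU} Lemma 4.10). From \cite{GS} we retain the idea of differentiating the commutator, and that of detecting $dK$ on $L_1 \cap L_2$ by a type argument. No result of these papers is needed below.

\section{Deformations of one generalized complex structure}

\subsection{Background}

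Let $T$ be the tangent bundle of $M$, let $\pi : T \oplus T^* \to T$ be the projection, and fix a closed three-form $H$. For $u = X + \xi$ and $v = Y + \eta$, the neutral inner product and the Courant bracket are
\begin{align*}
\IP{u, v} =&\ \tfrac{1}{2} \left( \xi(Y) + \eta(X) \right),\\
[u, v]_H =&\ [X,Y] + \mathcal L_X \eta - \mathcal L_Y \xi + \tfrac{1}{2} d \left( \xi(Y) - \eta(X) \right) + i_Y i_X H,
\end{align*}
both extended complex bilinearly. A \emph{generalized almost complex structure} is an endomorphism $\JJ$ of $T \oplus T^*$ with $\JJ^2 = -1$ which is orthogonal, or equivalently skew-adjoint. It is \emph{integrable} if its $\ii$-eigenbundle $L$ is involutive for the Courant bracket.

We let a real or complex two-form $B$ act by $B(X + \xi) = i_X B$. The product of any two such endomorphisms vanishes, so $e^B = 1 + B$. Moreover $\pi e^B = \pi$, and
\begin{align}
2 \IP{B u, v} =&\ B(X, Y), \label{f:Bpairing}\\
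[e^B u, e^B v]_H =&\ e^B [u, v]_H + i_Y i_X dB. \label{f:Bbracket}
\end{align}
The standard identity \eqref{f:Bbracket} holds because, by Cartan's formula,
\begin{align*}
[e^B u, e^B v]_H - [u,v]_H = \mathcal L_X i_Y B - i_Y d i_X B = i_{[X,Y]} B + i_Y i_X dB.
\end{align*}

\subsection{Solving the deformation equation}

Since $e^K = 1 + K$ and $\JJ^2 = -1$, each equation in \eqref{f:canonical} has the form
\begin{align} \label{f:Riccati}
\dot{\JJ} = \JJ K \JJ + K.
\end{align}

\begin{prop} \label{p:solution}
If a family $\JJ^t$ of generalized almost complex structures solves \eqref{f:Riccati}, then $L^t = e^{- \ii F_t} L^0$, with $F_t$ as in \eqref{f:F}.
\end{prop}

\begin{proof}
Fix a vector $u_0$ in a fiber of $L^0$, and set $u = e^{- \ii F_t} u_0$ and $w = (\JJ^t - \ii) u$. Then $\dot{u} = - \ii K u_0 = - \ii K u$, and so
\begin{align*}
\dot{w} = (\JJ K \JJ + K) u - \ii (\JJ - \ii) K u = \JJ K w.
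\end{align*}
As $w$ vanishes at $t = 0$, it vanishes for all $t$. Thus $e^{- \ii F_t} L^0 \subset L^t$, and both bundles have rank $\dim M$.
\end{proof}

\section{Deformations of generalized K\"ahler pairs}

\subsection{Background} \label{ss:GKbck}

A pair $(\JJ_1, \JJ_2)$ of generalized almost complex structures is \emph{generalized K\"ahler} if they commute, both are integrable, and $\GG = - \JJ_1 \JJ_2$ satisfies $\IP{\GG \cdot, \cdot} > 0$. We recall the Gualtieri map in a form which does not presuppose commutativity. For an arbitrary pair, define fiberwise
\begin{align*}
D = \JJ_1 - \JJ_2, \qquad C_+ = \ker D, \qquad C_- = \im D, \qquad \ell = L_1 \cap L_2.
\end{align*}
Since $D$ is skew-adjoint, $C_- = C_+^{\perp}$. Since $D \JJ_1 = - \JJ_2 D$ and $\JJ_1 D = - D \JJ_2$, both $C_+$ and $C_-$ are preserved by $\JJ_1$. As $\JJ_1 = \JJ_2$ on $C_+$, the eigenspace decomposition of $\JJ_1$ there is
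\begin{align} \label{f:Cplus}
C_+ \otimes \mathbb C = \ell \oplus \overline{\ell}.
\end{align}
Whenever the maps $\pi : C_{\pm} \to T$ are isomorphisms, we obtain almost complex structures $I, J$ on $M$ from
\begin{align} \label{f:IJ}
I \pi = \pi \JJ_1 \ \mbox{ on } C_+, \qquad J \pi = \pi \JJ_1 \ \mbox{ on } C_-.
\end{align}

For a generalized K\"ahler pair, $\GG^2 = 1$ and $D = \JJ_1 (1 - \GG) = (1 - \GG) \JJ_1$, so $C_{\pm}$ are the $\pm 1$-eigenbundles of $\GG$. They are definite, hence meet the isotropic bundle $T^*$ trivially, and their ranks add to $2 \dim M$. Both therefore project isomorphically to $T$, and \eqref{f:IJ} is Gualtieri's definition of $I$ and $J$ (\cite{GualtieriThesis} Chapter 6).

\subsection{The Gualtieri map along a deformation}

From now on $(\JJ_1^t, \JJ_2^t)$ is any solution of \eqref{f:canonical} which is generalized K\"ahler at $t = 0$. We first check that $J^t$ exists, with no condition on $K_t$.

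\begin{lemma} \label{l:graphs}
For all $t$ one has $\ell^t = e^{- \ii F_t} \ell^0$, and $\pi$ maps $\ell^t$ isomorphically onto $T^{1,0}_{I^0}$. Furthermore, the maps $\pi : C_{\pm}^t \to T$ are isomorphisms.
\end{lemma}

\begin{proof}
Proposition \ref{p:solution}, applied to $L_1$ and $L_2$, gives the formula for $\ell^t$. The second claim holds at $t = 0$, and hence for all $t$ because $\pi e^{- \ii F_t} = \pi$. By \eqref{f:Cplus}, $\pi : C_+^t \to T$ is then an isomorphism, that is, $C_+^t$ is a complement to $T^*$. It follows that $C_-^t = (C_+^t)^{\perp}$ is a complement to $(T^*)^{\perp} = T^*$.
\end{proof}

\subsection{Commutativity}

\begin{prop} \label{p:commute}
One has $[\JJ_1^t, \JJ_2^t] = 0$ for all $t$ if and only if $K_t \in \Lambda^{1,1}_{J^t}$ for all $t$.
\end{prop}

\begin{proof}
Write $R = [\JJ_1, \JJ_2] = P - Q$, where
\begin{align*}
P = 1 + \JJ_1 \JJ_2 = - \JJ_1 D, \qquad Q = 1 + \JJ_2 \JJ_1 = - D \JJ_1.
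\end{align*}
By \eqref{f:Riccati} and the product rule,
\begin{align*}
\dot{P} = \JJ_1 K P + P K \JJ_2, \qquad \dot{Q} = \JJ_2 K Q + Q K \JJ_1.
\end{align*}
Substituting $\JJ_1 = \JJ_2 + D$ and subtracting, we find
\begin{align} \label{f:commutator}
\dot{R} = \JJ_2 K R + R K \JJ_2 + S, \qquad S = DKP - QKD = D (\JJ_1 K - K \JJ_1) D.
\end{align}
At each point of $M$ this is a linear equation for $R$ with zero initial value, so $R \equiv 0$ if and only if $S \equiv 0$. Given $u, v \in T \oplus T^*$, set $X = \pi D u$ and $Y = \pi D v$. Since $D$ and $\JJ_1$ are skew-adjoint, \eqref{f:Bpairing} and \eqref{f:IJ} give
\begin{align*}
2 \IP{S u, v} = 2 \IP{K D u, \JJ_1 D v} + 2 \IP{K \JJ_1 D u, D v} = K(X, JY) + K(JX, Y).
\end{align*}
By Lemma \ref{l:graphs} the vectors $X$ and $Y$ are arbitrary, so $S = 0$ exactly when $K \in \Lambda^{1,1}_J$.
\end{proof}

\subsection{Integrability}

\begin{prop} \label{p:integrable}
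Both $\JJ_1^t$ and $\JJ_2^t$ are integrable for all $t$ if and only if $d K_t = 0$ for all $t$.
\end{prop}

\begin{proof}
By \eqref{f:F}, $K_t$ is closed for all $t$ if and only if $F_t$ is closed for all $t$. Fix $t$ and set $B = - \ii F_t$. If $dB = 0$, then $L_j^t = e^B L_j^0$ is involutive by \eqref{f:Bbracket}.

Conversely, suppose that $L_1^t$ and $L_2^t$ are involutive. Then so is their intersection $\ell^t = e^B \ell^0$, and likewise so is $\ell^0$. Lift sections $X, Y$ of $T^{1,0}_{I^0}$ to sections $u, v$ of $\ell^0$. By \eqref{f:Bbracket},
\begin{align*}
i_Y i_X dB = [e^B u, e^B v]_H - e^B [u, v]_H \in \ell^t.
\end{align*}
The left side is a one-form and $\pi$ is injective on $\ell^t$, so $i_Y i_X d F_t = 0$. As $F_t$ is real, the same holds for $X, Y \in T^{0,1}_{I^0}$. Among any three vectors of pure type two have the same type, and therefore $d F_t = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
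By Propositions \ref{p:commute} and \ref{p:integrable}, condition (1) is equivalent to commutativity and condition (2) to integrability. Condition (3) is the remaining requirement in the definition of a generalized K\"ahler pair, so the equivalence is proved. Finally, if (1) holds then the pair commutes, so the invertible map $\GG^t$ is self-adjoint. At each point $\IP{\GG^t \cdot, \cdot}$ is thus a continuous path of nondegenerate symmetric forms which is positive at $t = 0$, and (3) follows.
\end{proof}

\begin{rmk}
In \cite{GS} the Gualtieri map is written in block matrices. There $g^{-1} = \pi \GG|_{T^*}$ and $\omega_J^{-1} = \pi D|_{T^*}$, and $J = - \omega_J^{-1} g$. This recipe gives the same $J^t$ as \eqref{f:IJ}, whether or not the pair commutes. Indeed, restricting $\JJ_1 D = \GG - 1$ to $T^*$ and applying $\pi$ yields $J \omega_J^{-1} = g^{-1}$.
\end{rmk}

\subsection{An example}

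The K\"ahler case shows why positivity comes for free.

\begin{ex}
A K\"ahler structure $(g, J)$, with $\omega = g J$, corresponds to the pair
\begin{align*}
\JJ_1 = \begin{pmatrix} J & 0\\ 0 & - J^* \end{pmatrix}, \qquad \JJ_2 = \begin{pmatrix} 0 & - \omega^{-1}\\ \omega & 0 \end{pmatrix}.
\end{align*}
Let $K_t$ be closed and of type $(1,1)$. Then $K_t$ commutes with $\JJ_1$, which is therefore stationary for \eqref{f:Riccati}. Since $L_2 = e^{- \ii \omega} (T \otimes \mathbb C)$, Proposition \ref{p:solution} recovers $\omega_t = \omega + F_t$. Of course the path $\omega + F_t$ may leave the set of positive forms. As it approaches the boundary, however, the entry $\omega_t^{-1}$ of $\JJ_2^t$ blows up, and the solution of \eqref{f:canonical} ceases to exist.
\end{ex}

\begin{thebibliography}{9}

\bibitem{AFSU}
V. Apostolov, X. Fu, J. Streets, and Y. Ustinovskiy,
\emph{The generalized K\"ahler Calabi-Yau problem},
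arXiv:2211.09104.

\bibitem{AGG}
V. Apostolov, P. Gauduchon, and G. Grantcharov,
\emph{Bihermitian structures on complex surfaces},
Proc. London Math. Soc. (3) \textbf{79} (1999), 414--428.

\bibitem{GHR}
S. J. Gates, Jr., C. M. Hull, and M. Ro\v{c}ek,
\emph{Twisted multiplets and new supersymmetric nonlinear $\sigma$-models},
Nuclear Phys. B \textbf{248} (1984), 157--186.

\bibitem{GS}
M. Gibson and J. Streets,
\emph{Deformation classes in generalized K\"ahler geometry},
arXiv:2005.03062.

\bibitem{GualtieriThesis}
M. Gualtieri,
\emph{Generalized complex geometry},
D.Phil. thesis, University of Oxford, arXiv:math/0401221.

\bibitem{GualtieriBranes}
M. Gualtieri,
\emph{Branes on Poisson varieties},
in The many facets of geometry, Oxford Univ. Press, 2010, 368--394.

\bibitem{GualtieriHam}
M. Gualtieri,
\emph{Generalized K\"ahler metrics from Hamiltonian deformations},
arXiv:1807.09704.

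\bibitem{HitchinGCY}
N. Hitchin,
\emph{Generalized Calabi-Yau manifolds},
Q. J. Math. \textbf{54} (2003), 281--308.

\bibitem{HitchindelPezzo}
N. Hitchin,
\emph{Bihermitian metrics on del Pezzo surfaces},
J. Symplectic Geom. \textbf{5} (2007), 1--8.

\end{thebibliography}

\end{document}
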